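# Distributions of relaxation times of overlapping dielectric processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dielectric spectra recorded over a range of temperatures determine the distribution of relaxation times (DRT) of each of several overlapping processes separately. No line shape is assumed, the number of processes is unknown, and their strengths may vary arbitrarily with temperature. The main requirements are that the spectra have bounded support, depend analytically on temperature, and freeze at different temperatures below the measured range. With $J$ temperatures, $n$ frequencies and error $\delta$, every admissible fit recovers each DRT within $O(1/J+1/n+1/\ln(1/\delta))$ in Wasserstein distance. For Vogel-Fulcher-Tammann (VFT) processes the same bound holds for the joint distribution of attempt times and activation energies, and there it is optimal in $J$ and $\delta$. Vogel temperatures are recovered with power-law accuracy.

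---

The permittivity of a polymer usually contains several relaxation processes, and dielectric spectroscopy aims to follow each of them in temperature. They are commonly separated by fitting empirical functions such as that of Havriliak and Negami [1]. A DRT can instead be computed without a line shape [2,3]. Tuncer, Wegener and Gerhard-Multhaupt [4] did this for $\alpha$-phase polyvinylidene fluoride (PVDF) by Monte Carlo sampling and constrained least squares. They reported a unique DRT, but gave no proof or error bound, and they returned to parametric Lévy peaks to split it into processes. The accuracy of inverting a single spectrum has been studied extensively [5–7]. It cannot settle the splitting, since a positive measure can be divided into parts in infinitely many ways.

Several temperatures have been combined numerically [8,9]. In particular, Pelster et al. [8] computed a joint distribution of activation energies and prefactors. The closest theorems come from statistics. One such joint distribution can be estimated from directly sampled projections [10,11]. Kitamura and Laage [12] identified mixtures with free weights whose components are rigidly shifted by a covariate, which corresponds to time-temperature superposition. Here we separate processes whose shapes and strengths both change with temperature, and we obtain optimal error bounds from finite, band-limited, inexact data. We know of no earlier result of this kind. The idea of looking where components move apart is known as identification at infinity [13]. In our case that region is never measured, and we reach it by continuing a determinant that does not contain the strengths.

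With $x=\ln(\tau/1\,\mathrm s)$ and $\omega$ in $\mathrm s^{-1}$, the dielectric function of $K$ additive processes is

$$
\varepsilon(\omega,T)=\varepsilon_\infty(T)+\frac{\sigma(T)}{\mathrm i\varepsilon_0\omega}+\sum_{j=1}^K\Delta\varepsilon_j(T)\int\frac{g_{j,T}(\mathrm dx)}{1+\mathrm i\omega e^x}. \tag{1}
$$

The probability measure $g_{j,T}$ is the DRT of process $j$. The functions $\varepsilon_\infty$, $\sigma$ and $\Delta\varepsilon_j>0$ are unknown and need not be continuous. We speak of a *VFT process* if $g_T$ is the law of

$$
x=a+\frac{W}{T-t}, \tag{2}
$$

where the pair $(a,W)$ has a temperature-independent distribution $\Pi$. Here $a=\ln\tau_0$, $W$ is the activation energy in kelvin, and $t$ is the Vogel temperature. The Arrhenius law is the case $t=0$.

We treat exact data first and measured data afterwards. The first theorem includes Havriliak-Negami processes with fixed shape parameters, for which $W$ is constant and $a$ has exponential tails.

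**Theorem 1.** *Consider two descriptions (1) by finitely many VFT processes. Assume that, for some $c,W_->0$, every $\Pi$ satisfies $\int e^{c(|a|+W)}\mathrm d\Pi<\infty$ and $W\ge W_-$. Suppose the descriptions agree on a frequency interval at infinitely many temperatures above all Vogel temperatures.*

*Then, at all but finitely many of these temperatures, the spectrum $\sum_{j:\,t_j=t}\Delta\varepsilon_jg_{j,T}$ is the same in both descriptions for every $t$. If the Vogel temperatures within each description are distinct, the descriptions have the same $K$, $t_j$ and $\Pi_j$, and the same strengths at all but finitely many of these temperatures.*

*Proof.* Equation (1) is holomorphic in $s=\mathrm i\omega$ off $(-\infty,0]$. The limits $s\to\infty$ and $s\downarrow0$ give $\varepsilon_\infty$ and $\sigma$, and Stieltjes inversion gives the total spectrum. Each measured temperature thus yields a linear relation among the measures $g_{l,T}$, where $l$ runs over the processes of both descriptions.

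Define $g_{l,T}$ by Eq. (2) for every real $T\ne t_l$. Its moments $m_{l,k}(T)$ are rational in $T$. Let $q_l(T)$ be real polynomials with $\sum_lq_lm_{l,k}\equiv0$ for all $k\ge0$. A signed measure with an exponential moment is determined by its moments. Hence, for fixed $t$ and $T=t+z$ with small $z>0$,

$$
\nu_T:=\sum_{t_l=t}q_l(T)g_{l,T}=-\sum_{t_l\ne t}q_l(T)g_{l,T}.
$$

The measures in the first sum give mass $O(e^{-c'/z})$ to $x\le W_-/2z$, because this event requires $a\le-W_-/2z$. Those in the second sum give mass $O(e^{-c'/z})$ to $x>W_-/2z$, because for them $|x|\le C(|a|+W)$. By the Cauchy–Schwarz inequality, the $k$th moment of $\nu_T$ is $O(z^{-k}e^{-c'/2z})$. This moment is rational in $T$, so it vanishes identically. Every polynomial relation therefore splits into separate relations, one for each $t$.

Choose a polynomial basis for the relations over the field of rational functions. Outside a finite set of temperatures, this basis stays independent and the matrix $(m_{l,k}(T))$ keeps its generic rank. There the basis spans all real relations, so all of them split. This proves the first claim.

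If the Vogel temperatures are distinct, positivity matches the processes one to one. Comparing masses gives equal strengths. For matched processes, the polynomials $\int(a+Wu)^k\mathrm d\Pi$ agree at infinitely many $u$. All mixed moments then agree, and so do the $\Pi$. ∎

Two of these assumptions deserve comment. If two processes share their Vogel temperature, a fraction of one can be absorbed into the other without changing Eq. (1), so only their sum is determined.

The barrier condition $W\ge W_-$ cannot be weakened to $W>0$. Let $X,Y$ be independent standard exponential variables. Let $\Pi$ and $\Pi'$ be the laws of $(a,W)=(-Y,W_0X)$ and $(0,W_0X)$, and put $u_j=W_0/(T-t_j)$. For Vogel temperature $t_j$, the two DRTs $g_j,g_j'$ have characteristic functions $[(1+\mathrm i\xi)(1-\mathrm iu_j\xi)]^{-1}$ and $(1-\mathrm iu_j\xi)^{-1}$. Thus $(1+u_j)g_j-u_jg'_j$ is the law of $-Y$ for both $j=1$ and $j=2$, and

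$$
(1+u_1)\,g_1+u_2\,g_2'=u_1\,g_1'+(1+u_2)\,g_2 .
$$

These are two different two-process materials with identical permittivity at all frequencies and all $T>\max(t_1,t_2)$.

For measured data we no longer need the VFT law. The $J$ temperatures $T_i$ are equally spaced over a fixed window $I=[T_-,T_+]$. The $n$ frequencies are logarithmically spaced over a fixed band. We also fix:

- numbers $K_0$, $M\ge1$, $0<\Delta_0\le T_-$ and $T^*>T_+$;
- nonincreasing functions $B\ge0$ and $L$ on $(0,\Delta_0]$, with $L(z)\to\infty$ as $z\to0$.

Let $D(p)$ be the open complex disc with diameter $(p,T^*)$. A *process with freezing temperature* $t\in[0,T_--\Delta_0]$ is a family of probability measures $g_T$, $t<T<T^*$, such that for all $0<z\le\Delta_0$:

**(P1)** every moment $m_k(T)=\int x^kg_T(\mathrm dx)$ extends holomorphically to $D(t+z)$ and satisfies $|m_k|\le B(z)^k$ there;

**(P2)** $g_T$ has no mass below $L(z)$ when $t<T\le t+z$.

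By (P1), $g_T$ is supported in $[-B(z),B(z)]$ for real $T\in D(t+z)$. VFT processes qualify if $\Pi$ is supported in a box $Q=[a_-,a_+]\times[W_-,W_+]$ with $W_->0$. One takes $B(z)=\max|a_\pm|+W_+/z$ and $L(z)=a_-+W_-/z$. The critical law $x=a-b\ln(T-t)$ and the law $x=a+(W/T)^b$ also qualify, with arbitrary distributions of bounded parameters, provided $b$ and $W$ are bounded below by positive numbers. Different processes may follow different laws, and the laws need not be known.

A model (1) is *admissible* if it consists of $1\le K\le K_0$ processes with $|t_j-t_l|\ge\Delta_0$ for $j\ne l$, and if

$$
M^{-1}\le\Delta\varepsilon_j(T_i)\le M,\qquad |\varepsilon_\infty(T_i)|\le M,\qquad |\sigma(T_i)/\varepsilon_0|\le M .
$$

The spectra may overlap throughout the window. We measure errors by the Wasserstein distance $\operatorname{dist}(g,g')=\sup\int\varphi\,\mathrm d(g-g')$, taken over 1-Lipschitz $\varphi$. From now on, positive constants such as $C,c,\theta,\gamma$ depend only on the fixed quantities above. They do not depend on the models or on $J,n,\delta$. We put

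$$
\eta=\delta+e^{-J}+e^{-n}.
$$

**Theorem 2.** *There are $C,\gamma,\eta_0>0$ with the following property. Suppose two admissible models differ by at most $\delta$ at the $nJ$ data points, and $\eta\le\eta_0$. Then $K=K'$ and, after relabelling, for all $j$, $k\ge0$ and $T\in I$,*

$$
|m_{j,k}(T)-m'_{j,k}(T)|\le C^{k+1}\eta^\gamma, \tag{3}
$$

$$
\operatorname{dist}(g_{j,T},g'_{j,T})\le C\Big(\frac1J+\frac1n+\frac1{\ln(1/\delta)}\Big). \tag{4}
$$

*At every $T_i$, the values of $\varepsilon_\infty$ and $\sigma$ differ by at most $C\eta^\gamma$. There are at most $C$ temperatures $T^\circ_l$, repetitions allowed and depending only on the first model, such that*

$$
|\Delta\varepsilon_j(T_i)-\Delta\varepsilon'_j(T_i)|\prod_l|T_i-T_l^\circ|\le C\eta^\gamma. \tag{5}
$$

The exceptional temperatures in Eq. (5) are unavoidable. Where two Debye processes cross, only the sum of their strengths is visible.

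The proof takes four lemmas. The first collects two standard consequences of Blaschke factorization [14] in the form we need.

**Lemma 1.** *Let $f$ be holomorphic in the unit disc, with values in a Hilbert space and $\|f\|\le1$. Let $|w|\le r<1$ and $\ell>0$. With constants depending only on $r$ and $\ell$:*

*(a) For every interval $E\subset[-r,r]$ of length at least $\ell$, the mean of $\ln(1/\|f\|)$ over $E$ is at most $C\ln(1/\|f(w)\|)$.*

*(b) If $|z_i|\le r$, $|z_i-z_k|\ge\ell|i-k|/N$ and $\|f(z_i)\|\le\beta$ for $1\le i,k\le N$, then $\|f(w)\|\le C(\beta+e^{-N})^\theta$.*

*Proof.* We may assume $f(w)\ne0$. Projecting on the direction of $f(w)$, we may take $f$ scalar. Write $b_\zeta(z)=(z-\zeta)/(1-\bar\zeta z)$.

(a) We have $|f|=|h|\prod_\zeta|b_\zeta|$, where $\zeta$ runs over the zeros and $h$ is zero-free with $|h|\le1$. Harnack's inequality proves the claim for $h$. For each factor we use

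$$
1-|b_\zeta(z)|^2=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar\zeta z|^2}.
$$

This gives $\ln(1/|b_\zeta(w)|)\ge c(1-|\zeta|)$. If $|\zeta|\ge(1+r)/2$, then $|b_\zeta|\ge c$ on $|z|\le r$, and the identity gives $\ln(1/|b_\zeta|)\le C(1-|\zeta|)$ there. For the other zeros, the same bound holds for the mean over $E$, since the logarithm is integrable and $1-|\zeta|\ge c$. Summing over the zeros proves (a).

(b) For $1\le p\le N$, select $w_i=z_{i\lfloor N/p\rfloor}$, $i=1,\dots,p$. Then $|w_i-w_k|\ge\ell|i-k|/2p$. With $P_i=\prod_{k\ne i}b_{w_k}$,

$$
|P_i(w_i)|\ge(\ell/4p)^{p-1}(i-1)!\,(p-i)!\ge C^{-p}.
$$

The interpolant $F=\sum_if(w_i)P_i/P_i(w_i)$ is therefore bounded by $C_1^p\beta$ for some $C_1\ge2$. Since $f-F$ vanishes at the $w_i$, the maximum principle gives $|f(w)|\le q^p+2C_1^p\beta$, where $q=2r/(1+r^2)<1$. Take $p=\min\{N,\lfloor\ln(1/\beta)/(2\ln C_1)\rfloor\}$. If this is less than 1, the claim is trivial. ∎

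Choose $z_1\le\Delta_0/2$ and then $z_2\le z_1/2$ so that

$$
L(2z_1)\ge B(\Delta_0)+1,\qquad L(2z_2)\ge B(z_1)+1,
$$

and put $R=B(z_2/2)+2$. To a signed measure $\mu$ on $[-R,R]$ we assign the $\ell^2$ vector

$$
\hat\mu=\Big(\tfrac12(2R)^{-k}\int x^k\,\mathrm d\mu\Big)_{k\ge0}.
$$

For a process $l$, the vector $v_l(T)=\hat g_{l,T}$ is holomorphic on $D(t_l+z_2/2)$. Its first coordinate is $1/2$. Summing a geometric series shows that $\|v_l\|\le1$ and $\|v_l-v_{l'}\|\le1$ wherever these are defined.

**Lemma 2.** *Under the hypotheses of Theorem 2, let $\mu_i$ be the difference of the two total spectra at $T_i$. Then $\|\hat\mu_i\|$ and the differences of $\varepsilon_\infty$ and $\sigma$ at $T_i$ are at most $C\eta^\theta$.*

*Proof.* With $s=\mathrm i\omega$, the difference of the permittivities is

$$
\Phi(s)=\alpha_0+\frac{\alpha_1}{s}+\int\frac{\mu_i(\mathrm dx)}{1+se^x}.
$$

Remove from the Riemann sphere the image of the rectangle $|\mathrm{Re}\,y|\le R+\frac14$, $|\mathrm{Im}\,y|\le\frac14$ under $y\mapsto-e^{-y}$. The remaining domain $\Omega$ is simply connected and contains $0$, $\infty$ and the imaginary axis. The function $\Psi(s)=s\Phi(s)/(1+s)$ is holomorphic and bounded by $C$ on $\Omega$.

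A conformal map of $\Omega$ onto the disc is bi-Lipschitz on the measured band. Lemma 1(b) thus gives $|\Psi|\le C\eta^\theta$ on any fixed compact subset of $\Omega$. This bounds $\alpha_0=\Psi(\infty)$ and $\alpha_1=\Psi(0)$. By residues,

$$
\int x^k\,\mathrm d\mu_i=\frac1{2\pi\mathrm i}\oint y^k\,\Phi(-e^{-y})\,\mathrm dy
$$

around the rectangle $|\mathrm{Re}\,y|\le R+\frac12$, $|\mathrm{Im}\,y|\le\frac12$. On this contour $|\Phi|\le C\eta^\theta$ and $|y|\le3R/2$, which bounds $\|\hat\mu_i\|$. ∎

**Lemma 3.** *Let $x_0$ be $B(\Delta_0)$ or $B(z_1)$. Let $\mu_1$ and $\mu_2$ be signed measures on $[x_0+1,R]$ and $[-R,x_0]$, with total variations at most $2K_0$. Then $\|\hat\mu_1\|+\|\hat\mu_2\|\le C\|\hat\mu_1+\hat\mu_2\|^\theta$.*

*Proof.* Put $\beta=\|\hat\mu_1+\hat\mu_2\|$ and $H(y)=\int(y-x)^{-1}\mathrm d(\mu_1+\mu_2)$. Expanding in $1/y$ gives $|H|\le C\beta$ on $|y|=4R$. Also $|H|\le C$ on the connected part of $|y|<4R$ that lies farther than $1/4$ from both intervals.

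The two-constants theorem [15] then gives $|H|\le C\beta^\theta$ on the boundary of the rectangle $x_0+\frac12\le\mathrm{Re}\,y\le R+\frac12$, $|\mathrm{Im}\,y|\le\frac12$. Integrating $y^kH(y)/2\pi\mathrm i$ around it yields the $k$th moment of $\mu_1$. Hence $\|\hat\mu_1\|\le C\beta^\theta$. The triangle inequality bounds $\|\hat\mu_2\|$. ∎

For a set $S$ of processes, define the volume and the pseudodistance

$$
V_S(T)=\Big\|\bigwedge_{l\in S}v_l(T)\Big\|,\qquad d(l,l')=\max_{T\in I}\|v_l(T)-v_{l'}(T)\|,
$$

with $V_\emptyset=1$. Thus $V_S^2$ is the Gram determinant of the $v_l$. The exterior product is a holomorphic Hilbert-valued function of norm at most 1. Multiplying a linear combination by all the vectors except $v_j$ gives

$$
|\lambda_j|\,V_S(T)\le\Big\|\sum_{l\in S}\lambda_lv_l(T)\Big\|\qquad(j\in S). \tag{6}
$$

The next lemma is the central step. It shows that processes which differ pairwise are linearly independent, with only a polynomial loss.

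**Lemma 4.** *There is $A\ge1$ with the following property. Let $S$ be a set of processes taken from two admissible models, with mutual distances $d\ge\rho$, where $0<\rho\le1/2$. Then $\max_IV_S\ge\rho^A$.*

*Proof.* We use induction on $|S|\le2K_0$, starting from the empty set. Order the freezing temperatures as $t_1\ge t_2\ge\cdots$. Two of any three processes belong to the same model, so $t_3\le t_1-\Delta_0$ whenever $|S|\ge3$.

All $v_l$ are holomorphic on $D(t_1+z_2/2)$. This disc contains $I$ and the unmeasured interval

$$
I'=[t_1+z_2,\;t_1+2z_2],
$$

both at distance at least $\min(z_2/2,\,T^*-T_+)$ from its boundary. After rescaling, Lemma 1 applies with uniform constants. We split $S=S_1\cup S_2$ as follows.

- If $|S|=1$ or $t_1-t_2\ge z_1$, take $S_1=\{1\}$ and $x_0=B(z_1)$.
- Otherwise take $S_1=\{1,2\}$ and $x_0=B(\Delta_0)$.

Let $T\in I'$. In the first case, $T-t_1\le2z_2$, and $T-t_l>z_1$ for $l\in S_2$. In the second case, $T-t_l\le2z_1$ for $l\in S_1$, and $T-t_l>\Delta_0$ for $l\in S_2$. By (P1) and (P2), in both cases the spectra of $S_1$ lie in $[x_0+1,R]$ and those of $S_2$ lie in $[-R,x_0]$.

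Let $f=v_1-v_2$ in the second case, and let $f$ be a constant unit vector in the first. Then $\max_I\|f\|\ge\rho$. By induction, $\max_IV_{S_2}\ge\rho^{A'}$ for some $A'$. Lemma 1(a) bounds the mean over $I'$ of

$$
\ln(1/V_{S_2})+\ln(1/\|f\|)
$$

by $C(A'+1)\ln(1/\rho)$. Both terms are nonnegative. So there is one $T\in I'$ at which both $V_{S_2}$ and $\|f\|$ are at least $\kappa=\rho^{C(A'+1)}$.

At this $T$, take real coefficients with $\max|\lambda_l|=1$. Put $U_1=\sum_{S_1}\lambda_lv_l$ and $U_2=\sum_{S_2}\lambda_lv_l$. Equation (6) gives $\kappa|\lambda_l|\le\|U_2\|$ for $l\in S_2$. If $S_1=\{1\}$, the first coordinate gives $|\lambda_1|\le2\|U_1\|$. If $S_1=\{1,2\}$, it gives $|\lambda_1+\lambda_2|\le2\|U_1\|$. Then

$$
\lambda_1f=U_1-(\lambda_1+\lambda_2)v_2
$$

implies $\kappa|\lambda_1|\le3\|U_1\|$, and likewise for $\lambda_2$. In all cases $\|U_1\|+\|U_2\|\ge\kappa/3$. Lemma 3 now yields $\|U_1+U_2\|\ge c\kappa^{1/\theta}$.

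Every $v_l(T)$ is therefore at distance at least $c\kappa^{1/\theta}$ from the span of the others. Hence $V_S(T)\ge(c\kappa^{1/\theta})^{|S|}\ge\rho^{A''}$, where $\rho\le1/2$ absorbs the constant. Lemma 1(a), with $w=T$ and $E=I$, gives $\max_IV_S\ge\rho^{CA''}$. The induction has at most $2K_0$ steps, so the final exponent is uniform. ∎

*Proof of Theorem 2.* Two processes of the same model fall under the first case of Lemma 4, so their first moments differ by at least 1 on $I'$. By Lemma 1(a), their distance is at least a constant $\rho_0\in(0,1/2]$. Each process thus has at most one other process closer than $\rho_0/2$, and that one belongs to the other model. There are at most $K_0$ such close pairs.

Let $\theta\le1$ be an exponent valid in Lemmas 1 and 2. Set

$$
\Lambda=2A/\theta,\qquad\gamma=\theta\Lambda^{-K_0-1},\qquad r_k=\eta^{\gamma\Lambda^k}\quad(0\le k\le K_0+1).
$$

For small $\eta_0$ we have $r_0<\rho_0/2$. One of the $K_0+1$ intervals $[r_{k+1},r_k)$ contains no pair distance. Put $\rho=r_k$ for this interval, and call two processes *partners* if $d<\rho$. Partners then satisfy $d<\rho^\Lambda$. Also $\rho^\Lambda\ge r_{K_0+1}=\eta^\theta$.

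In $\hat\mu_i=\sum\Delta\varepsilon_jv_j-\sum\Delta\varepsilon'_lv'_l$, replace every primed process that has a partner by that partner. The remaining set $S$ has mutual distances at least $\rho$. By Lemma 2, the resulting coefficients satisfy

$$
\Big\|\sum_{l\in S}\lambda_l(T_i)\,v_l(T_i)\Big\|\le C\eta^\theta+K_0M\rho^\Lambda\le C\rho^\Lambda. \tag{7}
$$

Suppose some process has no partner. Its coefficient has modulus at least $1/M$ at every $T_i$. Equation (6) then gives $V_S(T_i)\le C\rho^\Lambda$, a statement in which the strengths no longer appear. Since $e^{-J}\le\rho^\Lambda$, Lemmas 4 and 1(b) give

$$
\rho^A\le\max_IV_S\le C\rho^{\Lambda\theta}=C\rho^{2A}.
$$

This is impossible for small $\eta_0$, because $\rho\le\eta^\gamma$. So every process has a partner at distance below $\eta^\gamma$. This proves $K=K'$ and Eq. (3).

To pass from moments to distances we use a standard argument (see, e.g., Ref. [16]). By Jackson's theorem, a 1-Lipschitz function on a fixed interval or rectangle is within $C/N$ of a polynomial of degree $N$. If the function vanishes at one point, the coefficients of this polynomial are at most $C^N$. So if the moments of each degree $k$ of two probability measures differ by at most $C^{k+1}\eta^\gamma$, then

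$$
\operatorname{dist}\le\frac CN+C^N\eta^\gamma\le\frac{C}{\ln(1/\eta)} \tag{8}
$$

for $N=\lfloor c\ln(1/\eta)\rfloor$. Equation (4) follows, because $\ln(1/\eta)\ge\min\{J,n,\ln(1/\delta)\}-\ln3$. The bounds on $\varepsilon_\infty$ and $\sigma$ are in Lemma 2.

Finally, $S$ is now the first model, and the coefficients in Eq. (7) are the differences of the strengths. Equation (6) gives

$$
|\Delta\varepsilon_j-\Delta\varepsilon'_j|(T_i)\,V_S(T_i)\le C\eta^\gamma .
$$

By Lemma 4, $V_S(w)\ge\rho_0^A$ for some $w\in I$. Project the exterior product on its direction at $w$, and factor it as in Lemma 1(a). Its zeros satisfy $\sum(1-|\zeta|)\le C$, so at most $C$ of them have $|\zeta|<(1+r)/2$. The product of all other factors has modulus at least $c$ on $I$. For real $z$ we have $|b_\zeta(z)|\ge|z-\mathrm{Re}\,\zeta|/2$. Hence $V_S(T)\ge c\prod_l|T-T_l^\circ|$ on $I$, where the $T_l^\circ$ correspond to the real parts of those at most $C$ zeros. This proves Eq. (5). ∎

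For VFT processes, the parameters that Ref. [4] obtains from peak fits can now be recovered together with their distribution. Bars denote means under $\Pi$, and constants may also depend on the box $Q$.

**Theorem 3.** *In Theorem 2, let all processes be VFT processes with $\Pi$ supported in $Q$. Then*

$$
|t_j-t_j'|+|\bar a_j-\bar a'_j|+|\bar W_j-\bar W'_j|\le C\eta^\gamma,
$$

$$
\operatorname{dist}(\Pi_j,\Pi'_j)\le C\Big(\frac1J+\frac1n+\frac1{\ln(1/\delta)}\Big).
$$

*Conversely, let $Q$ have nonempty interior and let $\delta\le1/2$. There are two admissible one-process VFT models that differ by at most $\delta$ at every $T_i$ and all frequencies, and have*

$$
\operatorname{dist}(\Pi,\Pi')\ge c\Big(\frac1J+\frac1{\ln(1/\delta)}\Big).
$$

*There are also two such models with $\operatorname{dist}(g_T,g'_T)\ge c/\ln(1/\delta)$ for all $T\in I$.*

*Proof.* The first moment is $m_1(T)=\bar a+\bar W/(T-t)$. For three fixed points $y_0,y_1,y_2$ of $I$, its divided differences satisfy

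$$
m_1[y_0,y_1,y_2]=\frac{\bar W}{\prod_i(y_i-t)}\ge c,\qquad t=y_2+\frac{m_1[y_0,y_1]}{m_1[y_0,y_1,y_2]}.
$$

Equation (3) therefore gives $|t-t'|\le C\eta^\gamma$. Replacing $t'$ by $t$ changes the $k$th moment on $I$ by at most $C^{k+1}\eta^\gamma$. So the polynomial

$$
\int(a+Wu)^k\,\mathrm d(\Pi-\Pi')
$$

is at most $C^{k+1}\eta^\gamma$ in modulus for $u=1/(T-t)$, $T\in I$. These $u$ fill a bounded interval of length at least $c$. The coefficients of the polynomial, and hence the differences of all mixed moments of degree $k$, obey the same bound with a larger $C$. Now use $k=1$ and Eq. (8).

For the converse we adapt the switching construction of tomography [17]. Take $t=0$, unit strength and $\varepsilon_\infty=\sigma=0$. Let $p_0$ be the centre of $Q$, let $e_1,\dots,e_N$ be bounded vectors, and let $\xi_1,\dots,\xi_N$ be independent random signs. Define $\Pi^\pm$ as the law of $p_0+h\sum_i\xi_ie_i$ conditioned on $\prod_i\xi_i=\pm1$. For $h=c/N$ with small $c$, both laws lie in $Q$. For any function $\varphi$,

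$$
\int\varphi\,\mathrm d(\Pi^+-\Pi^-)=2\,\mathbb E\Big[\Big(\prod_i\xi_i\Big)\,\varphi\Big(p_0+h\sum_i\xi_ie_i\Big)\Big]. \tag{9}
$$

The values of $\sum_i\xi_i$ under the two conditions always differ by at least 2.

First take $N=J$ and $e_i=(-1/T_i,1)$. At $T_i$, the quantity $a+W/T_i$ does not depend on $\xi_i$. By Eq. (9), the two DRTs coincide at every measured temperature. The supports of the two $W$-marginals are $2h$ apart, so $\operatorname{dist}(\Pi^+,\Pi^-)\ge2c/J$.

Next take $e_i=(1,0)$ and $N=\lceil\ln(3/\delta)\rceil$. The kernel $(1+\mathrm i\omega e^x)^{-1}$ is bounded by $\sqrt2$ on $|\mathrm{Im}\,x|\le\pi/4$. Its $N$th derivative on the real axis is thus at most $\sqrt2\,N!\,(4/\pi)^N$. Equation (9) is now an $N$th difference, so the permittivities differ by at most

$$
2\sqrt2\,N!\,(4h/\pi)^N\le2\sqrt2\,e^{-N}\le\delta,
$$

provided $c\le\pi/(4e)$. The supports of $\Pi^\pm$, and those of the two DRTs, are $2h$ apart. The better of the two constructions gives the stated bound. ∎

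When $n\ge\min\{J,\ln(1/\delta)\}$, the optimal worst-case error for the $\Pi_j$ is therefore of exact order $1/J+1/\ln(1/\delta)$. The lower bound already holds for one process of known strength and Vogel temperature. Separating an unknown number of overlapping processes, with unknown strengths and Vogel temperatures, costs only a constant factor. Table 1 compares this with earlier work.

**Table 1.** Analyses that use temperature, or a covariate playing its role.

| | Data | Processes | Change of shape | Result |
|---|---|---|---|---|
| Tuncer et al. [4] | permittivity | several, split by Lévy fits | fitted at each $T$ | numerical |
| Pelster et al. [8] | permittivity | one joint distribution | distributed Arrhenius law | numerical |
| Gaillac and Gautier [11] | direct samples | one joint distribution | distributed linear law | minimax rates |
| Kitamura and Laage [12] | direct samples | several | none; general shifts | uniqueness, estimator |
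| This work | finite, band-limited permittivity | unknown number | any obeying (P1), (P2) | uniqueness, optimal rates |

The bounds do not depend on how a fit is found. If the data lie within $\delta/2$ of an admissible model, Theorems 2 and 3 apply to every admissible fit with residual at most $\delta/2$. By convexity, Eq. (4) also holds for process-by-process averages of such fits, as would arise in a Monte Carlo scheme. In the VFT case it suffices to search among finite sums of Debye terms. Indeed, by Carathéodory's theorem each $\Pi_j$ can be replaced by $2nJ+1$ atoms without changing the data.

For PVDF, Ref. [4] reports a Vogel temperature near 191 K for the $\alpha_a$ process and Arrhenius behaviour for $\alpha_c$, so the freezing temperatures are well separated. If the $\beta$ process is also Arrhenius, Theorem 1 separates $\alpha_a$ from the sum of $\alpha_c$ and $\beta$. The material has to follow the model only at the measured temperatures, since the continuation to $I'$ is purely mathematical. Whether it does so is an experimental question, and we have analysed no data.

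In summary, the temperature dependence of the permittivity determines the individual relaxation processes without any empirical line shape, at the best possible rate in the measurement error. The results are asymptotic. Our exponent $\gamma$ and our constants are too crude to serve as error bars, and we do not claim that the term $1/n$ is optimal. Spectra with unbounded tails are covered only by Theorem 1, and an efficient algorithm for the global fit remains to be found.
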